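\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode,float,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Lhat}{\widehat L_n}
\newcommand{\CC}{\mathcal C^\star}

\begin{document}
\title{Certified Computation of Gaussian Location Mixture NPMLEs\\ for Every Dataset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of finding a Gaussian location mixture whose average log-likelihood on $X_1,\dots,X_n\in\R^d$ is guaranteed to be within $\eps$ of that of the nonparametric maximum likelihood estimator (NPMLE). Gupta and Mukherjee solve it in $O(n\eps^{-1}\log^{d+2}(1/\eps))$ operations for almost every dataset with $n>2(d+1)(m+1)^2$, where $m$ is the number of atoms of the NPMLE. We give a deterministic algorithm that uses $K(X)+C(n,d)\log\log(1/\eps)$ operations on \emph{every} dataset. We also prove bounds with no data-dependent constant. In fixed dimension the cost is polynomial in $n$ and $\log(1/\eps)$, and in arbitrary dimension it is $O(dn^2)+n^{O(\log\log(n/\eps))}$. At inverse polynomial accuracy, the order of the last exponent is optimal under the exponential time hypothesis. Finally, for all $n$ and $d$ and almost every dataset, we show that the global maxima of the optimal score are nondegenerate and are exactly the atoms of the NPMLE. This removes the sample size condition of earlier work, also for $d=1$. For these datasets, $m$ and an $\eps$-approximation of the atoms and weights can be certified in $K(X)+O(nm^2d^2\log\log(1/\eps))$ operations.
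\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Overview}

Let $\phi$ be the standard Gaussian density on $\R^d$. A probability measure $\mu$ determines the mixture density $f_\mu=\phi*\mu$. For a dataset $X=(X_1,\dots,X_n)$, put
\[
L_n(f_\mu)=\frac1n\sum_{i=1}^n\log f_\mu(X_i),\qquad \Lhat=\sup_{\mu\in\mathcal P(\R^d)}L_n(f_\mu).
\]
A maximizer is called an NPMLE \cite{KW,Lindsay}. In practice it is usually approximated by solving a convex program on a grid \cite{KM,SGS}. We call an algorithm \emph{certified} if, given $X$ and $\eps\in(0,1]$, it returns a measure $\mu$ that is guaranteed to satisfy
\begin{equation}\label{eq:goal}
\Lhat-L_n(f_\mu)\le\eps .
\end{equation}

Two papers are closest to ours. Write $m$ for the number of atoms of the NPMLE. For $d=1$, Polyanskiy and Sellke \cite{PS} approximate the NPMLE in $K(X)+O(nm^2\log\log(1/\eps))$ operations, for almost every dataset contained in an interval of length $cn^{1/4}$. For general $d$, Gupta and Mukherjee \cite{GM} discretize the Fisher--Rao flow. They reach \eqref{eq:goal} in $\widetilde O_d(nR^{2d}\eps^{-1-d/2})$ operations for data of diameter $O(R)$. Their main theorem lowers this to
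\begin{equation}\label{eq:GM}
O\bigl(n\eps^{-1}\log^{d+2}(1/\eps)\bigr)\quad\text{for almost every $X$ with } n>2(d+1)(m+1)^2,
\end{equation}
for small $\eps$ and with a data-dependent constant. Both papers rest on a generic nondegeneracy theorem, proved by Fourier analysis, that needs $n$ to be at least quadratic in $m$. Nondegeneracy is also assumed in the linear convergence results \cite{Chizat,FGW} for related problems over measures.

We improve \eqref{eq:GM} in three ways.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For every dataset, \eqref{eq:goal} can be reached in $K(X)+C(n,d)\log\log(1/\eps)$ operations (Theorem~\ref{thm:loglog}). The NPMLE may be degenerate or nonunique.
\item Data-dependent constants can be avoided altogether. With $L=\log(8n/\eps)$, the cost is at most $C_dn^4L^{O(d)}$, and it is nearly linear in $n$ for data of polylogarithmic diameter. It is also at most $O(dn^2)+L^{O(\log n)}$ in every dimension (Theorem~\ref{thm:worst}). Under the exponential time hypothesis, the exponents $d$ and $\log n$ have the right order (Theorem~\ref{thm:hard}).
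\item Generic nondegeneracy holds for all $n$ and $d$ (Theorem~\ref{thm:generic}). As a result, the guarantee of \cite{PS} holds for almost every dataset in every dimension (Theorem~\ref{thm:newton}).
\end{enumerate}

For (b) we use a cutting plane method and recover a primal solution from its cuts, in the manner of \cite{GLS}. We first compress the data by matching moments. This idea is due to Zhang \cite{Zhang}, and we apply it locally so that the diameter plays no role. Each cut requires the global maximum of a sum of Gaussians. In low dimension we follow Lee, Li, Musco, Phillips and Tai \cite{LLMPT} and solve polynomial inequalities. In high dimension, the earlier algorithms known to us take time $n^{\Omega(\log n)}$ at constant accuracy and are exponential in the inverse accuracy \cite{LLMPT,LMW}. We show that the problem behaves as if the dimension were $O(\log n)$. Our lower bound also applies to this subproblem, and so answers a question of Luo, Musco and Widdershoven \cite{LMW} in the case of inverse polynomial accuracy.

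For (a) we use deflation, which restores the quadratic convergence of Newton's method at a singular zero \cite{LVZ,GY}. Deflation ordinarily requires deciding which quantities vanish exactly at an unknown point. We avoid such decisions by trying a finite list of systems that does not depend on the data. Each outcome is then checked by a test whose cost does not depend on $\eps$.

For (c) we replace Fourier analysis by Ax's theorem on functional transcendence \cite{Ax}. We build on Wang's theorem that a Gaussian mixture has finitely many modes \cite{WangFinite}, which was extended in \cite{AR,Okuno}. As far as we know, the use of Ax's theorem for Gaussian mixtures also begins with that line of work. Almost everywhere uniqueness of the NPMLE, which we recover along the way, is due to Wang \cite{WangUnique}.

These are results about arithmetic complexity, and the algorithms are not meant to be practical. We give no explicit bounds for $K(X)$ or $C(n,d)$, and we do not prove a lower bound matching $\log\log(1/\eps)$.

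\subsection{Organization of the Paper}
Section~\ref{sec:main} contains all statements.
\begin{enumerate}
\item Section~\ref{sec:worst} gives the worst-case upper and lower bounds. They are proved in Section~\ref{sec:worstproofs}.
\item Section~\ref{sec:loglog} gives the doubly logarithmic algorithm. It is analyzed in Section~\ref{sec:loglogproofs}.
\item Section~\ref{sec:generic} gives the genericity theorem and its algorithmic consequence. Their proofs, in Section~\ref{sec:genericproofs}, can be read independently of the others.
\end{enumerate}

\section{Main results}\label{sec:main}

An \emph{operation} is an arithmetic operation, a comparison, or an evaluation of $\exp$, $\log$ or a square root, on real numbers. All algorithms are deterministic. The letter $C$ and the constants in $O(\cdot)$ are absolute unless a dependence is indicated, and $|\cdot|$ is the Euclidean norm. Put
\[
k_i(\theta)=e^{-|X_i-\theta|^2/2},\qquad F_i(\mu)=\int k_i\,d\mu,\qquad
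\Psi_\mu(\theta)=\frac1n\sum_{i=1}^n\frac{k_i(\theta)}{F_i(\mu)},
\]
and write $k(\theta),F(\mu)\in\R^n$ for the corresponding vectors. The function $\Psi_\mu$ is the \emph{score}. Its critical points, and hence its maximizers, lie in the convex hull of the data. We fix a cube $\mathcal K$ containing the data. Jensen's inequality gives
\begin{equation}\label{eq:dual}
\Lhat-L_n(f_\mu)\le\log\max_{\mathcal K}\Psi_\mu .
\end{equation}

We recall the standard facts \cite{Lindsay,SGS}. A measure $\mu$ is an NPMLE if and only if $\Psi_\mu\le1$, and some NPMLE has at most $n$ atoms. All NPMLEs have the same vector $F^\star$ and the same score $\Psi^\star$. They are supported on the \emph{contact set} $\CC=\{\Psi^\star=1\}$. This set is finite for every dataset, by \cite[Theorem~1]{WangFinite} or \cite[Corollary~6.1]{AR}.

These facts show that $F^\star$ and $\CC$, as functions of $X$, are definable in the real exponential field, which is o-minimal \cite{Wilkie}. In such a structure a definable family of finite sets has bounded cardinality. Thus
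\begin{equation}\label{eq:uniform}
\#\,\CC\le t_{\max}(n,d)\qquad\text{for all }X\in(\R^d)^n.
\end{equation}

For positive weights $w_j$ and locations $\theta_j$, we will also use the function
\begin{equation}\label{eq:calF}
\mathcal F(w,\theta)=\frac1n\sum_i\log\sum_jw_jk_i(\theta_j)-\sum_jw_j .
\end{equation}
With $\mu=\sum_jw_j\delta_{\theta_j}$, not necessarily normalized, we have $\partial_{w_j}\mathcal F=\Psi_\mu(\theta_j)-1$ and $\nabla_{\theta_j}\mathcal F=w_j\nabla\Psi_\mu(\theta_j)$. Since $\int\Psi_\mu\,d\mu=1$, the weights at a critical point of $\mathcal F$ sum to one.

\subsection{Worst-Case Guarantees}\label{sec:worst}

Our basic subroutine maximizes a sum of Gaussians.

\begin{proposition}[Mode finding]\label{prop:mode}
Let $P(\theta)=\sum_{i=1}^sa_ie^{-|x_i-\theta|^2/2}$ with $x_i\in\R^d$, $a_i>0$ and $s\ge3$. Let $0<\delta\le1$ and $L=\log(8s/\delta)$. A point $\theta$ with $P(\theta)\ge e^{-\delta}\max P$ can be computed
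\begin{enumerate}[label=\textup{(\roman*)}]
\item in $C_ds^2L^{Cd}$ operations;
\item in $Cds^2+L^{C\log s}$ operations.
\end{enumerate}
\end{proposition}

\begin{theorem}[Worst-case complexity]\label{thm:worst}
Let $n\ge2$, let $X_1,\dots,X_n\in\R^d$ be arbitrary, and let $0<\eps\le1$. Put $L=\log(8n/\eps)$, and let $N\le n$ be the least number of unit balls that cover the data. A finitely supported measure satisfying \eqref{eq:goal} can be computed
\begin{enumerate}[label=\textup{(\roman*)}]
\item in $C_d(n+N^4)L^{Cd}$ operations;
\item in $Cdn^2+L^{C\log n}=Cdn^2+n^{C\log\log(8n/\eps)}$ operations.
\end{enumerate}
\end{theorem}

For a sample from a mixture with a compactly supported mixing measure in fixed dimension, $N$ is polylogarithmic in $n$ with high probability. The cost in (i) is then $n\operatorname{polylog}(n/\eps)$.

\begin{remark}
The output in \cite{GM} is absolutely continuous. Ours can be made so by convolving it with the uniform measure on a centered ball of radius $\sqrt\eps$. By Jensen's inequality this lowers $L_n$ by at most $\eps/2$.
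\end{remark}

The exponential time hypothesis \cite{IP} implies that satisfiability of $3$-CNF formulas in $\nu$ variables cannot be decided in time $2^{o(\nu)}$.

\begin{theorem}[Lower bound]\label{thm:hard}
Fix $c>0$. Consider datasets with $d\le\log n$ whose coordinates are rationals of $O_c(\log n)$ bits. Suppose that a finitely supported measure satisfying \eqref{eq:goal} with $\eps=n^{-c}$ can be computed for all of them in time $n^{o(\log\log n)}$. Then satisfiability of $3$-CNF formulas can be decided in time $2^{o(\nu)}$. The same conclusion follows if $\sum_ik_i$ can be maximized within a factor $1-n^{-c}$ in that time.
\end{theorem}

For $\eps=n^{-c}$ this matches Theorem~\ref{thm:worst}(ii), and it excludes any bound of the form $n^{O(1)}L^{o(d)}$. The reduction is valid both for Turing machines and in our arithmetic model. We do not track bit complexity in the upper bounds, so the two sides match when the hypothesis is read in the arithmetic model.

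\subsection{Doubly Logarithmic Convergence for Every Dataset}\label{sec:loglog}

Let $t\ge1$ and let $J\subseteq\{1,\dots,t\}$ be nonempty. Here $t$ is a guess for the number of contact points, and $J$ is a guess for those that carry mass. In the unknowns $z=(a_1,\dots,a_n,(w_j)_{j\in J},\theta_1,\dots,\theta_t)$, the optimality equations are
\begin{equation}\label{eq:system}
na_i\sum_{j\in J}w_jk_i(\theta_j)-1=0,\qquad
\sum_ia_ik_i(\theta_j)-1=0,\qquad
\sum_ia_ik_i(\theta_j)(X_i-\theta_j)=0,
\end{equation}
for $i\le n$ and $j\le t$. Their Jacobian may be singular at the solution we want. Lemma~\ref{lem:deflate} constructs a finite list $\mathcal S(n,d,t,J)$ of square systems such that each isolated real solution of \eqref{eq:system} is a nonsingular zero of one of them.

To check a candidate $z$ with positive weights, let $\mu$ be $\sum_{j\in J}w_j\delta_{\theta_j}$ normalized to have mass one. For $p\ge1$ and $j\le t$, let $T_{j,p}$ be the Taylor polynomial of $\Psi_\mu$ at $\theta_j$ of degree $2p-1$, and set
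\[
U_{j,p}(\theta)=T_{j,p}(\theta)+\Bigl(\sum_i\frac1{nF_i(\mu)}\Bigr)\frac{|\theta-\theta_j|^{2p}}{\sqrt{(2p)!}} .
\]
We say that $z$ passes $\textsc{Test}(p)$ if there is no $\theta\in\mathcal K$ with $U_{j,p}(\theta)>1+\eps$ for all $j\le t$. This is a question about polynomial inequalities, and the cost of deciding it is bounded in terms of $n,d,t,p$.

\begin{algorithm}[H]
\caption{Deflated Newton iteration with verification}\label{alg}
\begin{algorithmic}[1]
\Require $X_1,\dots,X_n\in\R^d$ and $0<\eps\le1$.
\State Set $B=\lceil\log_2\log_2(4/\eps^2)\rceil$.
\State Run stages $r=1,2,\dots$ until $B$ operations have been spent. Stage $r$ computes a measure $\mu_r$ with likelihood gap at most $16^{-r}$ by Theorem~\ref{thm:worst}. It marks the points of a grid of mesh $4^{-r}$ covering $\mathcal K$ at which $\Psi_{\mu_r}\ge1-2^{-r}$. It then selects a maximal $1/r$-separated set $\theta_1,\dots,\theta_t$ of marked points.
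\State Keep the last completed stage. If there is none, or if $t=0$, go to line~\ref{line:fallback}.
\For{each nonempty $J\subseteq\{1,\dots,t\}$ and each system in $\mathcal S(n,d,t,J)$}
\State Set $a_i=1/(nF_i(\mu_r))$, and solve $\sum_{j\in J}w_jk(\theta_j)=F(\mu_r)$ by least squares.
\State Take $B$ Newton steps from $(a,w,\theta)$. Abandon this trial if a singular matrix occurs or a final weight is not positive.
\State Spend $B$ operations on $\textsc{Test}(1),\textsc{Test}(2),\dots$. If one passes, \Return its measure $\mu$.
\EndFor
\State \Return the output of Theorem~\ref{thm:worst} at accuracy $\eps$.\label{line:fallback}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Every dataset]\label{thm:loglog}
For all $n\ge2$, $d\ge1$, $X\in(\R^d)^n$ and $0<\eps\le1$, Algorithm~\ref{alg} returns a finitely supported measure satisfying \eqref{eq:goal}. It uses at most
\[
K(X)+C(n,d)\log\log(4/\eps)
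\]
operations, where $K(X)$ does not depend on $\eps$ and $C(n,d)$ depends only on $n$ and $d$.
\end{theorem}

\subsection{Generic Nondegeneracy for All Sample Sizes}\label{sec:generic}

Call a dataset \emph{regular} if
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item the vectors $k(\xi)$, $\xi\in\CC$, are linearly independent, so that the NPMLE $\hat\mu$ is unique;
\item $\operatorname{supp}\hat\mu=\CC$;
\item $\nabla^2\Psi^\star(\xi)\prec0$ for every $\xi\in\CC$.
\end{enumerate}

\begin{theorem}[Generic nondegeneracy]\label{thm:generic}
For all $n,d\ge1$, the datasets that are not regular form a finite union of real-analytic submanifolds of $(\R^d)^n$ of dimension less than $nd$. In particular, almost every dataset is regular.
\end{theorem}

Properties (R2) and (R3) were known to be generic when $d=1$ and $n>(2m+2)^2$ \cite{PS}, and when $n>(2m+1)((m+1)(d+1)-1)$ \cite{GM}. Regular data need no deflation. This makes the leading constant explicit and lets us certify the estimator itself.

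\begin{theorem}[Certifying the estimator]\label{thm:newton}
There is an algorithm with the following guarantee for every regular $X$ and $0<\eps\le1$. It certifies that the NPMLE $\hat\mu$ is unique and finds its number of atoms $m$. It returns an $m$-atomic measure that satisfies \eqref{eq:goal} and whose atoms and weights are within $\eps$ of those of $\hat\mu$. It uses at most
\[
K(X)+Cnm^2d^2\log\log(4/\eps)
\]
operations.
\end{theorem}

\section*{AI Statement}
The results and text of this paper were produced by an AI system. The proofs have not been independently refereed.

\phantomsection
\section{Proofs of Results in Section~\ref{sec:worst}}\label{sec:worstproofs}

\subsection{Tools from the literature}

\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item \emph{Polynomial inequalities} \cite[Theorem~1.1]{Renegar}. Solvability of $q$ real polynomial inequalities of degree at most $p\ge2$ in $r$ variables can be decided in $(qp)^{O(r)}$ operations.

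We use this as follows. Let $0<\beta\le1/2$, and let $\mathcal B\subset\R^r$ be a ball of radius at most $1/\beta$. Let $G$ be $O(1)$-Lipschitz with values in $[0,1]$ on the $\beta$-neighborhood of $\mathcal B$. Suppose we know a polynomial of degree $p$ that is within $\beta$ of $G$ on $\mathcal B$. Bisect first on the value of the polynomial, and then on the coordinates of a point of $\mathcal B$ that reaches this value. This finds $v$ with $G(v)\ge\max_{\mathcal B}G-O(\beta)$ in $(rp)^{O(r)}\log(1/\beta)$ operations.

\item \emph{Cutting planes} \cite{Vaidya}. Let $Q\subset\R^r$ be a box or a simplex, and let $0<\gamma\le1/2$. Vaidya's method queries $O(r\log(r/\gamma))$ points $u_t\in Q$ and receives vectors $g_t$. It uses $O(r^4\log(r/\gamma))$ further operations. When it stops, either some $g_t$ is zero, or $\{u\in Q:g_t\cdot(u-u_t)\le0\ \forall t\}$ has volume less than $\gamma^r\operatorname{vol}Q$. In both cases, for every $u^\circ\in Q$ there are an index $t$ and a point $u\in(1-\gamma)u^\circ+\gamma Q$ with $g_t\cdot(u-u_t)\ge0$.

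\item \emph{Deterministic Johnson--Lindenstrauss lemma} \cite{EIO}. Given $Y_1,\dots,Y_s\in\R^d$ and $\tau\in(0,1)$, one can compute $\widetilde Y_i\in\R^D$ with $D=O(\tau^{-2}\log s)$ and $|\widetilde Y_i\cdot\widetilde Y_j-Y_i\cdot Y_j|\le\frac\tau2|Y_i||Y_j|$ for all $i,j$. The cost is polynomial in $s,d,1/\tau$.

\item \emph{Small sample spaces} \cite{ABI}. One can construct in polynomial time a multiset $\Omega\subset\{\pm1\}^D$ of size $O(D^2)$ on which the coordinates are $4$-wise independent uniform signs.

\item \emph{Sudakov's inequality} \cite{LT}. If $S\subset\R^d$ is finite and $\sigma$-separated and $g$ is a standard Gaussian vector, then $\sigma\sqrt{\log\#S}\le C\,\E\max_{y\in S}g\cdot y$.
\end{enumerate}

We also use Carath\'eodory's theorem in algorithmic form. A positive combination of $q$ vectors in $\R^r$ can be rewritten as a positive combination of at most $r$ of them in $O(qr^3)$ operations.

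\subsection{Proof of Proposition~\ref{prop:mode}}

Normalize so that $\sum_ia_i=1$, and put $\ell=\log s$. Fix a global maximizer $z$ of $P$. Then $1/s\le\max_ia_i\le P(z)\le1$. It is therefore enough to maximize $P$ with additive error $O(\beta)$, where $\beta$ is a small constant multiple of $\delta/s$.

For $c\in\R^d$, let $p_c$ be the probability vector $p_c(i)=a_ie^{-|x_i-c|^2/2}/P(c)$. We write $\E_q$ for expectation over an index $i$ with law $q$, we abbreviate $\E_{p_c}$ to $\E_c$, and we drop the index from $x_i$. Direct computation gives
\begin{equation}\label{eq:identities}
\E_ce^{h\cdot(x-c)}=e^{|h|^2/2}\frac{P(c+h)}{P(c)},\qquad \E_ce^{|x-c|^2/2}=\frac1{P(c)} .
\end{equation}
The second identity at $c=z$ shows that $|x_i-z|\le\sqrt{2\ell}$ for some $i$. Since $\nabla P(z)=0$, we have $\E_zx=z$. Jensen's inequality and the maximality of $z$ then give
\begin{equation}\label{eq:subg}
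1\le\E_ze^{h\cdot(x-z)}\le e^{|h|^2/2},\qquad P(z+h)\ge e^{-|h|^2/2}P(z).
\end{equation}
In particular, $P(c)\ge s^{-2}$ whenever $|c-z|\le\sqrt{2\ell}$. We will use the Gibbs inequality $\E_q\zeta\le\KL(q\|p)+\log\E_pe^\zeta$. Taking $p=p_z$ and $\zeta=(\E_qx-z)\cdot(x-z)$, we get
\begin{equation}\label{eq:transport}
|\E_qx-z|^2\le2\KL(q\|p_z).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mode}(i)]
We have $e^{-|y|^2/2}=\E e^{\mathrm i g\cdot y}$ for a standard Gaussian vector $g$. So its $p$-th derivative in any unit direction is at most $\E|g_1|^p\le\sqrt{p!}$ in absolute value. Hence, if $T$ is the Taylor polynomial of $P$ at $c$ of degree $p-1$, then
\begin{equation}\label{eq:taylor}
|P(\theta)-T(\theta)|\le\Bigl(\sum_ia_i\Bigr)\frac{|\theta-c|^p}{\sqrt{p!}}\qquad(\theta\in\R^d).
\end{equation}
On the ball $B(c,\sqrt{2\ell})$ this is at most $(2e\ell/p)^{p/2}\le\beta$ for some $p=O(L)$. The coefficients of $T$ cost $C_dsL^{O(d)}$ operations, and $P$ is $1$-Lipschitz. Apply (T1) on each ball $B(x_i,\sqrt{2\ell})$ and keep the best point.
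\end{proof}

For part (ii), pass to the affine span of the $x_i$ at a cost of $O(ds^2)$, so that $d\le s$. The next lemma solves the problem from a start at constant distance from $z$. The lemma after it finds such a start.

\begin{lemma}[Local reduction to dimension $O(\ell)$]\label{lem:local}
There are an absolute constant $r_0\in(0,1)$ and a procedure that, given $c\in\R^d$, returns a point $\theta$ in $L^{O(\ell)}$ operations. If $|c-z|\le r_0$, then $P(\theta)\ge P(z)-O(\beta)$.
\end{lemma}

\begin{proof}
If $P(c)<s^{-2}$, return $c$. Otherwise let $\bar x(\theta)=\E_\theta x$, and let $\Sigma=D\bar x(c)$, which is the covariance matrix of $x$ under $p_c$. By \eqref{eq:identities} and Jensen's inequality, $\operatorname{tr}\Sigma\le\E_c|x-c|^2\le4\ell$.

Start with $V=\{0\}$. While some unit vector $v\perp V$ has $v^{\mathsf T}\Sigma v>1/4$, add it to $V$. Such a vector is found by symmetric Gaussian elimination. The trace bound shows that this stops with $\dim V\le16\ell$. If $\Pi$ is the projection onto $V^\perp$, then $\|\Pi\Sigma\Pi\|\le1/4$.

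Let $Z(h)=\E_ze^{h\cdot(x-z)}$. For complex $h$ with $|h|\le1$, \eqref{eq:subg} gives $|Z(h)|\le2$. So $|Z(h)-1|\le3|h|$ by the Schwarz lemma, and $\log Z$ is holomorphic and bounded by $1$ for $|h|\le1/6$. Now $\bar x(z+h)=z+\nabla\log Z(h)$. By Cauchy's estimates there is an absolute constant $A\ge1$ with $\|D\bar x\|\le A$ and $\|D^2\bar x\|\le A$ on the complex ball of radius $1/12$ about $z$.

Set $\rho=1/(24A)$ and $r_0=\rho/(10A)$, and suppose $|c-z|\le r_0$. For $v$ and $u$ in the complexifications of $V$ and $V^\perp$ with $|v|\le3r_0$ and $|u|\le\rho$, define
\[
R_v(u)=\Pi\bigl(\bar x(c+v+u)-c\bigr).
\]
The point $c+v+u$ is within $2\rho\le1/12$ of both $z$ and $c$. Thus $\|DR_v\|\le1/4+2A\rho\le1/2$ and $|R_v(0)|\le4Ar_0+r_0\le\rho/2$. So $R_v$ is a contraction of the ball $|u|\le\rho$ into itself. Write $z=c+v^\star+u^\star$ with $v^\star\in V$ and $u^\star\in V^\perp$. Then $|v^\star|,|u^\star|\le r_0$, and $u^\star$ is the fixed point of $R_{v^\star}$.

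Choose $p=O(L)$ with $2^{-p}\le\beta$. Let $\Theta(v)=c+v+R_v^p(0)$, where $R_v^p$ is the $p$-fold iterate, and let $G=P\circ\Theta$. Then $|\Theta(v^\star)-z|\le\beta$, so $G(v^\star)\ge P(z)-\beta$. The function $G$ is holomorphic for $|v|\le3r_0$. It is bounded by $2$ there, because $|P(y+\mathrm iy')|\le e^{|y'|^2/2}$. Hence $G$ is $O(1)$-Lipschitz for $|v|\le2r_0$, and its Taylor polynomial of degree $p$ at $0$ has error at most $3^{-p}$ for $|v|\le r_0$.

The function $G$ is an explicit composition of arithmetic operations and exponentials. So this polynomial can be computed exactly by arithmetic on truncated power series in $\dim V$ variables, in $L^{O(\ell)}$ operations. Apply (T1) on the real ball $|v|\le r_0$ and return $\Theta(v)$. If $|c-z|>r_0$, the same operations are performed, with no guarantee on the result.
\end{proof}

\begin{lemma}[Halving the distance]\label{lem:halve}
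Given $c\in\R^d$ and $r_0\le\Delta\le\sqrt{2\ell}$, one can compute a list of $s^{O(1)}$ points in $(2\ell)^{O(\ell)}$ operations. If $|c-z|\le\Delta$, then some listed point is within $\Delta/2$ of $z$.
\end{lemma}

\begin{proof}
If $P(c)<s^{-2}$, return the empty list. Otherwise put
\[
Y_i=x_i-c,\qquad \tau=\frac{\Delta^2}{2^{11}\ell},\qquad b=\lceil2^{16}\ell\rceil .
\]

\emph{Step 1: a small bounded dictionary.} Take $\widetilde Y_i$ from (T3) and $\Omega$ from (T4). Then $\#\Omega=(2\ell)^{O(1)}$. Write $\Av$ for the average over $g\in\Omega$, so that $\Av gg^{\mathsf T}=I$ and $\Av(g\cdot y)^4\le3|y|^4$.

We use the truncation scheme of \cite{LV}. For $y\ne0$, let $\alpha(g)$ be $g\cdot y$ truncated to $[-|y|,|y|]$. Then $|g\cdot y-\alpha(g)|\le(g\cdot y)^2/(4|y|)$. By Bessel's inequality, the residual $y-\Av[\alpha(g)g]$ has norm at most $\sqrt3|y|/4\le|y|/2$. Start from $y=\widetilde Y_i$, repeat this on the residual $\lceil\log_2(4/\tau)\rceil$ times, and add up the coefficients. We obtain vectors $A(g)\in\R^s$ with
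\begin{equation}\label{eq:factor}
|A_i(g)|\le3|Y_i|,\qquad
\bigl|\Av[A_i(g)\,g\cdot\widetilde Y_j]-Y_i\cdot Y_j\bigr|\le\tau|Y_i||Y_j| .
\end{equation}

\emph{Step 2: the list.} Enumerate all averages $u$ of $b$ vectors from $\{0\}\cup\{\pm2\Delta A(g):g\in\Omega\}$, allowing repetition. There are $(2\ell)^{O(\ell)}$ of them. For each one, form the probability vector $q_u(i)\propto p_c(i)e^{u_i}$. Keep the point $\E_{q_u}x$ if $\KL(q_u\|p_c)\le2\Delta^2$. Return a maximal $\Delta/4$-separated subset $S$ of the kept points.

To bound its size, let $\lambda=\Delta/\sqrt{2\ell}\le1$ and let $\Gamma$ be a standard Gaussian vector. The Gibbs inequality gives $\lambda\Gamma\cdot(y-c)\le2\Delta^2+\log\E_ce^{\lambda\Gamma\cdot Y}$ for all $y\in S$. By Jensen's inequality and \eqref{eq:identities}, the mean of the last term is at most
\[
\log\E_ce^{\lambda^2|Y|^2/2}\le\lambda^2\log(1/P(c))\le2\lambda^2\ell=\Delta^2 .
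\]
So $\E\max_{y\in S}\Gamma\cdot y\le3\Delta\sqrt{2\ell}$, and (T5) gives $\log\#S=O(\ell)$.

\emph{Step 3: some $u$ is good.} We use Maurey's empirical method. Let $h=z-c=\E_zY$, and suppose $|h|\le\Delta$. Since $|Y|^2\le2|x-z|^2+2\Delta^2$, \eqref{eq:identities} gives $\E_ze^{|Y|^2/4}\le s^2$. Therefore
\begin{equation}\label{eq:moments}
\E_z|Y|^2\le8\ell,\qquad \log\E_ze^{t|Y|^2}\le8t\ell\quad(0\le t\le1/4).
\end{equation}
The vector $\tilde h=\E_z\widetilde Y$ satisfies $|\tilde h|^2\le\Delta^2+4\tau\ell\le4\Delta^2$, so $\Av|g\cdot\tilde h|\le2\Delta$.

Let $U$ be a random vector that equals $2\Delta\operatorname{sgn}(g\cdot\tilde h)A(g)$ with probability $|g\cdot\tilde h|/(2\Delta\,\#\Omega)$ for each $g\in\Omega$, and equals $0$ otherwise. By \eqref{eq:factor} and \eqref{eq:moments},
\[
|U_i|\le6\Delta|Y_i|,\qquad \E U_i=h\cdot Y_i+e_i,\qquad 2|e_i|\le2\tau|Y_i|\sqrt{8\ell}\le\tau(|Y_i|^2+8\ell).
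\]
Let $u$ be the average of $b$ independent copies of $U$, and put $\zeta_i=u_i-h\cdot Y_i$. Hoeffding's lemma gives $\E e^{2\zeta_i}\le\exp(72\Delta^2|Y_i|^2/b+2|e_i|)$.

Since $p_z(i)\propto p_c(i)e^{h\cdot Y_i}$, we have $q_u\propto p_ze^\zeta$. The function $\psi(t)=\log\E_ze^{t\zeta}$ is convex, so
\[
\KL(q_u\|p_z)=\psi'(1)-\psi(1)\le\psi(2)-2\psi(1)\le\psi(2)-2\E_z\zeta .
\]
Take the expectation over $u$, using Jensen's inequality and \eqref{eq:moments} with $t=72\Delta^2/b+\tau\le1/4$. This gives
\[
\E\KL(q_u\|p_z)\le\frac{576\ell\Delta^2}{b}+32\tau\ell\le\frac{\Delta^2}{32}.
\]
Fix a $u$ with $\KL(q_u\|p_z)\le\Delta^2/32$. By \eqref{eq:transport}, $|\E_{q_u}x-z|\le\Delta/4$. Since $P(c)\le P(z)$, we have $\log(p_z(i)/p_c(i))\le h\cdot Y_i$. Hence
\[
\KL(q_u\|p_c)\le\frac{\Delta^2}{32}+h\cdot\E_{q_u}Y\le\frac{\Delta^2}{32}+\frac{5\Delta^2}{4}\le2\Delta^2 .
\]
So $\E_{q_u}x$ was kept, and some point of $S$ is within $\Delta/4$ of it.
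\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mode}(ii)]
Start from the list $x_1,\dots,x_s$ and $\Delta=\sqrt{2\ell}$. While $\Delta>r_0$, replace each point by its list from Lemma~\ref{lem:halve} and halve $\Delta$. There are $O(\log2\ell)$ rounds. The final list has $s^{O(\log2\ell)}=(2\ell)^{O(\ell)}$ points, and one of them is within $r_0$ of $z$. Apply Lemma~\ref{lem:local} to each and keep the best output. The total cost is $L^{O(\ell)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}}

We first solve a weighted problem. Let $x_1,\dots,x_s$, with $s\ge3$, carry positive weights $\omega_i$ of sum one. In the next lemma $k_i$ and $F_i$ refer to these points, and $\mathcal L(\mu)=\sum_i\omega_i\log F_i(\mu)$.

\begin{lemma}[Reduction to mode finding]\label{lem:cut}
Let $0<\delta\le1/2$ and $L=\log(8s/\delta)$. One can compute a measure $\mu$ with at most $s+1$ atoms such that $\mathcal L(\mu)\ge\sup\mathcal L-5\delta$ and $F_i(\mu)\ge\delta/s$ for all $i$. This takes $O(sL)$ calls to Proposition~\ref{prop:mode} and $O(ds^4L^5)$ further operations.
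\end{lemma}

\begin{proof}
For $\theta\in\R^d$, consider the convex function
\[
\varphi_\theta(u)=\log\sum_i\omega_ie^{u_i}k_i(\theta)-\sum_i\omega_iu_i
\qquad\text{on }Q=\prod_i[0,\log(e/\omega_i)].
\]
On $Q$ we have $\varphi_\theta\le1+\log s$. Jensen's inequality gives $\sup\mathcal L\le\sup_\theta\varphi_\theta(u)$ for every $u$.

Run (T2) with $\gamma=\delta/(1+2\log s)$. At a query $u_t$, Proposition~\ref{prop:mode} supplies $\theta_t$ with $\varphi_{\theta_t}(u_t)\ge\sup\mathcal L-\delta$. Answer the query with $g_t=\nabla\varphi_{\theta_t}(u_t)$.

Let $S$ consist of the $x_i$ and all the $\theta_t$. Let $\mu_S$ maximize $\mathcal L$ over $\mathcal P(S)$, with value $\mathcal L_S$. The uniform measure $\bar\mu$ on $x_1,\dots,x_s$ shows that $\mathcal L_S\ge-\log s$. First-order optimality gives $\sum_i\omega_ik_i(\theta)/F_i(\mu_S)\le1$ for $\theta\in S$. Taking $\theta=x_i$ shows that $F_i(\mu_S)\ge\omega_i$. So $u^\circ_i=-\log F_i(\mu_S)$ defines a point of $Q$, and $\varphi_\theta(u^\circ)\le\mathcal L_S$ for all $\theta\in S$. With $t$ and $u$ as in (T2), convexity gives
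\[
\sup\mathcal L-\delta\le\varphi_{\theta_t}(u_t)\le\varphi_{\theta_t}(u)\le(1-\gamma)\mathcal L_S+\gamma(1+\log s)\le\mathcal L_S+\delta .
\]

The function $\pi\mapsto\mathcal L((1-\delta)\pi+\delta\bar\mu)$ is concave on the simplex $\mathcal P(S)$, which has dimension $O(sL)$. Its values lie in $[\log(\delta/s),0]$, and its maximum is at least $\mathcal L_S-2\delta$. Run (T2) on its negative with $\gamma=\delta/\log(s/\delta)$, answering with gradients. The best query $\pi$ is within $\delta$ of the maximum. Finally, use Carath\'eodory's theorem to reduce $(1-\delta)\pi+\delta\bar\mu$ to $s+1$ atoms, keeping its mass and all the $F_i$.
\end{proof}

Write $F_\mu(x)=\int e^{-|x-\theta|^2/2}\mu(d\theta)$.

\begin{lemma}[Local polynomial approximation]\label{lem:poly}
Let $\Lambda\ge1$, $\rho=1/(4\sqrt\Lambda)$ and $p\ge2$. If a probability measure $\mu$ satisfies $F_\mu(x_0)\ge e^{-\Lambda}$, then $\log F_\mu$ is within $2^{-p}$ of a polynomial of degree at most $p$ on $B(x_0,\rho/2)$.
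\end{lemma}

\begin{proof}
Draw $\theta$ from the law proportional to $e^{-|x_0-\theta|^2/2}\mu(d\theta)$, and put $W=\theta-x_0$. Then
\[
F_\mu(x_0+h)=F_\mu(x_0)e^{-|h|^2/2}\,\E e^{h\cdot W},\qquad \E e^{|W|^2/2}=1/F_\mu(x_0)\le e^\Lambda .
\]
Let $t=\rho/\sqrt{2\Lambda}\le1$. The bound $\rho|W|\le t|W|^2/2+\rho^2/(2t)$ and Jensen's inequality give $\E e^{\rho|W|}\le e^{\rho\sqrt{2\Lambda}}<3/2$. So $|\E e^{h\cdot W}-1|\le1/2$ for complex $h$ with $|h|\le\rho$. On that ball $\log\E e^{h\cdot W}$ is holomorphic and bounded by $1$. Its homogeneous term of degree $j$ is therefore at most $2^{-j}$ for $|h|\le\rho/2$. Truncate the series at degree $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Duplicating all observations does not change $L_n$, so we may assume $n\ge3$. Let $\delta=\eps/9$. For (ii), pass to the affine span of the data, and apply Lemma~\ref{lem:cut} with $\omega_i=1/n$ and Proposition~\ref{prop:mode}(ii).

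For (i), put $\Lambda=\log(n/\delta)$, $p=\lceil\log_2(1/\delta)\rceil$ and $\sigma=1/(8\sqrt{d\Lambda})$. Sort the data along each coordinate and cut them into intervals. A new interval begins at the first value that is more than $\sigma$ beyond the start of the current one. Products of these intervals split the data into cells of diameter at most $\rho/2$. A unit ball meets at most $(2/\sigma+2)^d$ cells, so at most $C_dNL^{d/2}$ cells are nonempty.

In each cell, use Carath\'eodory's theorem to replace the empirical measure by a measure on at most $(p+1)^d$ of its points with the same moments of degree at most $p$. This costs $C_dnL^{O(d)}$ operations in all. It leaves a weighted problem with $s\le\min\{n,C_dNL^{O(d)}\}$ points, where we split a point if necessary to have $s\ge3$.

Let $\mu$ be the output of Lemma~\ref{lem:cut} for this problem, using Proposition~\ref{prop:mode}(i). Its cost is $C_ds^4L^{O(d)}$. Each nonempty cell contains a point where $F_\mu\ge\delta/s\ge e^{-\Lambda}$. The same holds for an NPMLE $\hat\mu$ of the original data, because $\Psi^\star(X_i)\le1$ gives $F^\star_i\ge1/n$. By Lemma~\ref{lem:poly}, the objectives $\mathcal L(\pi)$ and $\frac1n\sum_i\log F_\pi(X_i)$ differ by at most $2\delta$ at $\pi=\mu$ and at $\pi=\hat\mu$. So the likelihood gap of $\mu$ is at most $5\delta+4\delta=\eps$.
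\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
Consider a $3$-CNF formula with $\nu$ variables and $O(\nu^3)$ clauses, where $\nu$ is large. We construct data for which $\delta_0$ is nearly optimal exactly when the formula is unsatisfiable.

\emph{Step 1: a trigonometric polynomial.} As in \cite{LMS}, we group the variables into blocks of logarithmic size. Let $d$ be the least integer with $(d-1)b\ge\nu$, where $b=\lfloor\frac12\log_2d\rfloor$. Then $d\log d=\Theta(\nu)$. Split the variables into $d-1$ blocks of $b$, adding unused variables if needed. Identify the assignments of a block with $\{0,\dots,q-1\}$, where $q=2^b\le\sqrt d$. The Fej\'er kernels
\[
\chi_r(t)=\Bigl|\frac1q\sum_{l=0}^{q-1}e^{\mathrm il(t-2\pi r/q)}\Bigr|^2,\qquad 0\le r<q,
\]
are nonnegative, sum to one, and satisfy $\chi_r(2\pi r/q)=1$. The Fourier coefficients of each have absolute sum one.

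Given $\theta\in\R^d$, let block $j$ take the value $r$ with probability $\chi_r(\theta_j)$, independently for $j<d$. Let $V(\theta)$ be the expected number of violated clauses, and put
\[
H(\theta)=(1-\cos\theta_d)(1-V(\theta))=\sum_{\zeta\in\Z^d}c_\zeta e^{\mathrm i\zeta\cdot\theta}.
\]
Then $H(0)=0$ and $H\le2$. If the formula is unsatisfiable, then $H\le0$. If it is satisfiable, then $H=2$ somewhere in $[-\pi,\pi]^d$. A clause involves at most three blocks. So $c_\zeta=0$ unless $|\zeta|^2\le3d$, and $\sum|c_\zeta|=O(\nu^3q^3)\le e^{d/2}/2$. With $\eta=e^{-2d}$, the function
\[
w(x)=1+\eta\sum_\zeta c_\zeta e^{|\zeta|^2/2}e^{\mathrm i\zeta\cdot x}=:\sum_\zeta w_\zeta e^{\mathrm i\zeta\cdot x}
\]
takes values in $[1/2,3/2]$, and $\sum|w_\zeta|\le3/2$.

\emph{Step 2: a sum of $2^{O(d)}$ Gaussians.} We use a Korobov lattice rule. The number $M$ of vectors $\xi\in\Z^d$ with $|\xi|\le20\sqrt d$ is at most $e^{400d}(\sum_le^{-l^2})^d=2^{O(d)}$. Take a prime $p\in(dM,2dM]$. For each nonzero such $\xi$, the polynomial $\sum_j\xi_jg^{j-1}$ has fewer than $d$ roots modulo $p$. Exhaustive search therefore finds $y=(1,g,\dots,g^{d-1})$ with $\xi\cdot y\not\equiv0\pmod p$ for all of them.

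Let $\Lambda=\{2\pi(jy/p+u):0\le j<p,\ u\in\Z^d\}$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\frac{(2\pi)^{d/2}}p\sum_{x\in\Lambda}w(x)e^{-|x-\theta|^2/2}
=\sum_\zeta w_\zeta\sum_{\substack{\xi\in\Z^d\\(\xi-\zeta)\cdot y\equiv0\ (p)}}e^{-|\xi|^2/2}e^{\mathrm i\xi\cdot\theta}.
\end{equation}
The terms with $\xi=\zeta$ sum to $1+\eta H(\theta)$. All other terms have $|\xi|\ge18\sqrt d$. They contribute at most $\frac32e^{-81d}(\sum_le^{-l^2/4})^d\le e^{-17d}$.

Let $\Xi(\theta)$ be the left side of \eqref{eq:poisson} restricted to the $2^{O(d)}$ points with $|x|\le20\sqrt d$. The omitted terms are positive. For $\theta\in[-\pi,\pi]^d$ they have $|x-\theta|\ge16\sqrt d$. Since $\sum_le^{-(t+2\pi l)^2/4}\le2$ for all $t$, they sum to at most $\frac32(2\pi)^{d/2}2^de^{-64d}\le e^{-17d}$.

\emph{Step 3: the dataset.} Put $T(x,\theta)=e^{x\cdot\theta-|\theta|^2/2}$. Then $\Xi(\theta)=\sum_x\omega_xT(x,\theta)$ with positive masses $\omega_x$. Their sum is $\Xi(0)=1+O(e^{-17d})$, and $\Xi\le2$ everywhere. For $|x|\le21\sqrt d$, both $T$ and $|\nabla_xT|$ are at most $2^{O(d)}$, uniformly in $\theta$.

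Normalize the masses and round them to multiples of $1/n$ with sum one, for a large enough $n=2^{O(d)}$. Round the coordinates to $O(d)$ bits. In time $2^{O(d)}$ this produces a dataset for which $\Psi_{\delta_0}(\theta)=\frac1n\sum_iT(X_i,\theta)$ satisfies, with $\tau=e^{-16d}$,
\[
\Psi_{\delta_0}\le1+\eta H+\tau\ \text{ on }\R^d,\qquad
\Psi_{\delta_0}\ge1+\eta H-\tau\ \text{ on }[-\pi,\pi]^d .
\]
By repeating all observations equally often, we arrange that $d\le\log n$ and $n^{-c}\le\tau$, with $n=2^{O_c(d)}$.

If the formula is unsatisfiable, \eqref{eq:dual} gives $\Lhat-L_n(f_{\delta_0})\le\tau$. If it is satisfiable, take $\theta\in[-\pi,\pi]^d$ with $H(\theta)=2$, and let $T_i=T(X_i,\theta)$. The mean of the $T_i$ is at least $1+\eta$, and
\[
\frac1n\sum_i(T_i-1)^2\le\frac1n\sum_iT_i^2=e^{|\theta|^2}\Psi_{\delta_0}(2\theta)\le2e^{\pi^2d}.
\]
Consider $(1-t)\delta_0+t\delta_\theta$ with $t=\eta e^{-\pi^2d}/4$. Since $\log(1+u)\ge u-u^2$ for $u\ge-1/2$,
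\[
\Lhat-L_n(f_{\delta_0})\ge t\eta-2t^2e^{\pi^2d}=\eta^2e^{-\pi^2d}/8\ge10\tau .
\]
So evaluating the likelihood of a $\tau$-optimal measure to within $\tau$ decides satisfiability. The total time is $n^{o(\log\log n)}=2^{o(d\log d)}=2^{o(\nu)}$.

For the last assertion, round the values $w(x)$ in $\Xi$ to multiples of $2^{-O(d)}$ instead, and repeat the points accordingly. Then a known multiple of $\sum_ik_i$ has maximum at most $1+\tau$ in the unsatisfiable case, and at least $1+\eta$ in the satisfiable case.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:loglog}}\label{sec:loglogproofs}

Write $\CC=\{\xi_1,\dots,\xi_t\}$. We use two consequences of the \L ojasiewicz inequalities \cite[Section~6]{BM}. First, a real-analytic function is locally constant on its set of critical points. Second, there are $c_X,\alpha>0$, depending on $X$, such that
\begin{equation}\label{eq:loj}
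1-\Psi^\star(\theta)\ge c_X\operatorname{dist}(\theta,\CC)^\alpha
\end{equation}
for all $\theta$ within distance $\sqrt d$ of $\mathcal K$.

\subsection{Isolation and deflation}

Choose an NPMLE $\mu^\star=\sum_{j\in J}w_j^\star\delta_{\xi_j}$ with the fewest atoms. The vectors $k(\xi_j)$, $j\in J$, are linearly independent. Indeed, a relation $\sum_jc_jk(\xi_j)=0$ gives $\sum_jc_j=\sum_jc_j\Psi^\star(\xi_j)=0$, so moving the weights along $c$ would remove an atom. Put $a^\star_i=1/(nF^\star_i)$ and $z^\star=(a^\star,w^\star,\xi_1,\dots,\xi_t)$.

\begin{lemma}\label{lem:isolated}
The point $z^\star$ is an isolated real solution of \eqref{eq:system}.
\end{lemma}

\begin{proof}
It is a solution because each $\xi_j$ maximizes $\Psi^\star$. Let $z=(a,w,\theta)$ be a solution close to $z^\star$, and put $\mu=\sum_{j\in J}w_j\delta_{\theta_j}$. The equations say that $\Psi_\mu=\sum_ia_ik_i$, and they imply that $(w_j,\theta_j)_{j\in J}$ is a critical point of $\mathcal F$. So $\mu$ is a probability measure. Since $\mathcal F$ is locally constant on its critical set, $\mu$ is an NPMLE. Hence $a=a^\star$ and every $\theta_j$ lies in the finite set $\CC$, which forces $\theta_j=\xi_j$. Linear independence then gives $w=w^\star$.
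\end{proof}

The next lemma is a uniform and effective form of a desingularization argument from \cite{Wilkie}.

\begin{lemma}[A finite list of deflations]\label{lem:deflate}
From $(n,d,t,J)$ one can compute a finite list $\mathcal S(n,d,t,J)$ of square systems in $z$. Their entries are polynomials with rational coefficients in $X$, $z$ and the $k_i(\theta_j)$. For every $X$, each isolated real solution of \eqref{eq:system} is a zero with invertible Jacobian of some system in the list.
\end{lemma}

\begin{proof}
Let $M$ be the number of coordinates of $z$. Let $\mathcal R=\Q[X,z,E]$, where the indeterminate $E_{ij}$ stands for $k_i(\theta_j)$. The partial derivatives in $z$ act on $\mathcal R$ as derivations, through the rule $\nabla_{\theta_j}E_{ij}=(X_i-\theta_j)E_{ij}$. Let $H_0\subset\mathcal R$ be the set of left sides in \eqref{eq:system}.

We build finite lists $\mathcal S_r$ of $r$-tuples in $\mathcal R$, starting from the empty tuple. Let $g\in\mathcal S_r$ with $r<M$. For each set $I$ of $r+1$ coordinates of $z$, define the derivation
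\[
D_Ih=\det\frac{\partial(g_1,\dots,g_r,h)}{\partial z_I}.
\]
Put $H_{l+1}=H_l\cup\bigcup_ID_IH_l$. Since $\mathcal R$ is Noetherian, there is a first $l$ for which $H_l$ and $H_{l+1}$ generate the same ideal. It can be found with Gr\"obner bases. By the Leibniz rule this ideal is stable under every $D_I$, so it contains all iterated derivatives of $H_0$. Put $(g,h)$ in $\mathcal S_{r+1}$ for every $h\in H_l$. The required list is $\mathcal S_M$.

Fix $X$ and an isolated solution $z^\circ$. Call a tuple \emph{good} if its entries vanish at $z^\circ$ and have independent gradients there. The empty tuple is good. It suffices to show that each good $g\in\mathcal S_r$ with $r<M$ has a good extension in $\mathcal S_{r+1}$.

Suppose it has none. If $h\in H_l$ vanishes at $z^\circ$, then the gradients of $(g,h)$ are dependent there, so every $D_Ih$ vanishes at $z^\circ$. By induction from $H_0$, all of $H_l$ vanishes at $z^\circ$. Hence so do all iterated derivatives of $H_0$. Since $g$ is good and $r<M$, some $D_I$ is an analytic vector field that is nonzero at $z^\circ$. Along its integral curve through $z^\circ$, every element of $H_0$ has zero Taylor series, and so vanishes identically. This contradicts the isolation of $z^\circ$.
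\end{proof}

\subsection{Proof of Theorem~\ref{thm:loglog}}

\begin{proof}
\emph{Correctness.} By \eqref{eq:taylor}, $\Psi_\mu\le U_{j,p}$ on $\R^d$ for all $j$ and $p$. So a candidate that passes a test has $\Psi_\mu\le1+\eps$ on $\mathcal K$, and \eqref{eq:dual} gives \eqref{eq:goal}. The output of line~\ref{line:fallback} also satisfies \eqref{eq:goal}.

We now fix $X$ and show that line~\ref{line:fallback} is not reached when $\eps$ is small.

\emph{The starting point.} The function $\frac1n\sum_i\log F_i$ is $1/n$-strongly concave on $(0,1]^n$. Hence $|F(\mu_r)-F^\star|^2\le2n16^{-r}$, and $\sup|\Psi_{\mu_r}-\Psi^\star|=O_X(4^{-r})$. For large $r$, the grid point nearest to each $\xi_j$ is therefore marked. By \eqref{eq:loj}, every marked point is within $O_X(2^{-r/\alpha})=o(1/r)$ of $\CC$. So for large $r$, stage $r$ selects exactly one point near each $\xi_j$ and no other point.

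Label the contact points in the same order as the selected points, and let $J$ correspond to the support of $\mu^\star$. There are only finitely many labelings, so all constants below can be chosen uniformly over them. By linear independence, the least squares weights converge to $w^\star$. The index of the last completed stage tends to infinity as $\eps\to0$. So the starting point for this $J$ tends to $z^\star$.

\emph{Newton's method.} By Lemmas~\ref{lem:isolated} and~\ref{lem:deflate}, some listed system has $z^\star$ as a nonsingular zero. From a close enough start, the error after $l$ Newton steps is at most $2^{-2^l}$. For small $\eps$ this trial therefore ends at a point $z$ with positive weights and $|z-z^\star|\le\eps^2$.

\emph{The test.} Let $U^\star_{j,p}$ be the polynomials formed from $z^\star$. Let $\theta\in\mathcal K$, and let $\xi_j$ be a nearest contact point, at distance $\varrho\le\operatorname{diam}\mathcal K$. By \eqref{eq:taylor}, \eqref{eq:loj} and the bound $a_i^\star\le1$,
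\[
U^\star_{j,p}(\theta)\le1-c_X\varrho^\alpha+\frac{2n\varrho^{2p}}{\sqrt{(2p)!}} .
\]
Fix $p=p(X)\ge\alpha/2$ so large that $2n(\operatorname{diam}\mathcal K)^{2p-\alpha}\le c_X\sqrt{(2p)!}$. Then $\min_jU^\star_{j,p}\le1$ on $\mathcal K$. The coefficients of $U_{j,p}$ are smooth functions of $z$ near $z^\star$. So $\min_jU_{j,p}\le1+O_X(\eps^2)\le1+\eps$ on $\mathcal K$ for small $\eps$, and $z$ passes $\textsc{Test}(p)$. By (T1), the cost of the first $p$ tests is bounded independently of $\eps$. It is thus below $B$ for small $\eps$.

\emph{The cost.} We have found $\eps_0(X)>0$ such that, for $\eps<\eps_0(X)$, the algorithm has $t=\#\CC$ and returns from inside the loop. By \eqref{eq:uniform}, the cost of building the lists, the number of trials and the cost of one Newton step are all bounded in terms of $n$ and $d$. The total cost is then at most $C(n,d)B$. For $\eps\ge\eps_0(X)$, the numbers $B$ and $t\le B$ are bounded in terms of $X$, and so is the cost of line~\ref{line:fallback}. This gives the term $K(X)$.
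\end{proof}

\section{Proofs of Results in Section~\ref{sec:generic}}\label{sec:genericproofs}

We use two published results. The first is analytic cell decomposition \cite{DM}. Given finitely many sets and functions definable in the real exponential field, the ambient space splits into finitely many analytic submanifolds, called cells. Each of the sets is a union of cells, and each of the functions is analytic on every cell of its domain.

The second is Ax's theorem \cite[Theorem~3]{Ax}, in the following form. Let $y^1,\dots,y^r$ be real-analytic functions on a ball that are linearly independent over $\Q$ modulo constants. Let $\rho$ be the generic rank of their Jacobian. Then
\begin{equation}\label{eq:ax}
\operatorname{trdeg}_\R\R(y^1,\dots,y^r,e^{y^1},\dots,e^{y^r})\ge r+\rho .
\end{equation}

\subsection{Auxiliary Lemmas}

In this subsection, $U\subset(\R^d)^n$ is an open ball on which $\#\CC=t$ is constant, and on which the contact points $\xi_1,\dots,\xi_t$ and the numbers $a_i=1/(nF_i^\star)$ are analytic functions of $X$. Put
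\[
y_{ij}=-\tfrac12|X_i-\xi_j|^2,\qquad E_{ij}=e^{y_{ij}},\qquad p_{ij}=a_iE_{ij},\qquad P=(p_{ij})\in\R^{n\times t}.
\]
The conditions $\Psi^\star(\xi_j)=1$ and $\nabla\Psi^\star(\xi_j)=0$ become
\begin{equation}\label{eq:columns}
\sum_ip_{ij}=1,\qquad \xi_j=\sum_ip_{ij}X_i .
\end{equation}

\begin{lemma}\label{lem:rank}
The columns of $P$ are linearly independent at every point of $U$.
\end{lemma}

\begin{proof}
As in \cite{WangUnique}, we differentiate with respect to the data. Fix a point of $U$, and choose $v\in\R^d$ so that the numbers $v\cdot\xi_j$ are distinct there. Let $\partial_l$ be the derivative in $X_l$ in the direction $v$. Apply $\partial_l$ to the first identity in \eqref{eq:columns}. The terms containing $\partial_l\xi_j$ cancel by the second identity, and we are left with
\[
\sum_i\bigl(\delta_{li}\,v\cdot X_l-\partial_l\log a_i\bigr)p_{ij}=(v\cdot\xi_j)\,p_{lj}.
\]
So the columns of $P$ are eigenvectors of a single $n\times n$ matrix, with distinct eigenvalues.
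\end{proof}

Thus (R1) holds on $U$. Let $w_j\ge0$ be the mass of the NPMLE at $\xi_j$. Then
\begin{equation}\label{eq:rows}
\sum_jp_{ij}w_j=\frac1n,\qquad\text{that is,}\qquad a_i=\frac1{n\sum_jE_{ij}w_j}.
\end{equation}
By Lemma~\ref{lem:rank}, the $w_j$ are analytic on $U$. We now work in the fraction field of the ring of analytic functions on $U$. Let $\mathbb F=\R(E,w)$ be the subfield generated by all the $E_{ij}$ and $w_j$. It contains the $a_i$ and the $p_{ij}$. By \eqref{eq:columns},
\begin{equation}\label{eq:quadratic}
y_{ij}=-\frac12\Bigl|X_i-\sum_lp_{lj}X_l\Bigr|^2
\end{equation}
is a quadratic form in $X$ with coefficients in $\mathbb F$.

Choose among the $y_{ij}$ a maximal family $y^1,\dots,y^r$ that is linearly independent over $\Q$ modulo constants. Then
\begin{equation}\label{eq:relations}
y_{ij}=c_{ij}+\sum_\alpha\lambda_{ij\alpha}y^\alpha,\qquad c_{ij}\in\R,\quad\lambda_{ij\alpha}\in\Q .
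\end{equation}

\begin{lemma}[Algebraic independence]\label{lem:indep}
The functions $e^{y^1},\dots,e^{y^r}$ form a transcendence basis of $\mathbb F$ over $\R$. The $nd$ coordinates of $X$ are algebraically independent over $\mathbb F$.
\end{lemma}

\begin{proof}
Let $\mathbb F_0=\R(e^{y^1},\dots,e^{y^r})\subseteq\mathbb F$. By \eqref{eq:relations}, every $E_{ij}$ is algebraic over $\mathbb F_0$. By \eqref{eq:rows}, the identities $\sum_ip_{ij}=1$ are $t$ rational equations for $w$ with coefficients in $\R(E)$. Their Jacobian in $w$ is $-nP^{\mathsf T}P$, which is invertible by Lemma~\ref{lem:rank}. So every derivation of $\mathbb F$ that vanishes on $\R(E)$ is zero. In characteristic zero this means that $\mathbb F$ is algebraic over $\R(E)$, and hence over $\mathbb F_0$.

By \eqref{eq:quadratic}, the field $\mathbb F(X)$ contains the field in \eqref{eq:ax}. Choose $nd-\rho$ coordinates of $X$ whose differentials are independent modulo the span of $dy^1,\dots,dy^r$. A function that is algebraic over a field has its differential in the span of the differentials of the generators. So adjoining these coordinates one at a time raises the transcendence degree each time. Thus
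\[
\operatorname{trdeg}_\R\mathbb F(X)\ge(r+\rho)+(nd-\rho)=r+nd .
\]
But $\mathbb F(X)$ is algebraic over $\mathbb F_0(X)$, which has $r+nd$ generators. These generators are therefore algebraically independent, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:hessian}
For each $j$, the function $\det\nabla^2\Psi^\star(\xi_j)$ is not identically zero on $U$.
\end{lemma}

\begin{proof}
We have $\nabla^2\Psi^\star(\xi_j)=\sum_ip_{ij}(X_i-\xi_j)(X_i-\xi_j)^{\mathsf T}-I_d$. Substitute $\xi_j=\sum_lp_{lj}X_l$. The determinant becomes a polynomial in $X$ over $\mathbb F$ with constant term $(-1)^d$. By Lemma~\ref{lem:indep}, it is a nonzero function.
\end{proof}

\begin{lemma}\label{lem:weights}
No weight $w_j$ is identically zero on $U$.
\end{lemma}

\begin{proof}
Suppose, after relabeling, that $w_t\equiv0$. We construct a derivation $\partial$ of $\mathbb F$ with $\partial w_t\ne0$, which is absurd.

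Let $e_t$ be the last standard basis vector of $\R^t$, and put
\[
b=(nP^{\mathsf T}P)^{-1}e_t\in\mathbb F^t,\qquad g=nPb\in\mathbb F^n .
\]
Then $P^{\mathsf T}g=e_t$. Also $b_t>0$ on $U$, since it is a diagonal entry of a positive definite matrix. Define
\[
v_{ij}=\Bigl(g_i-\sum_lp_{lj}g_l\Bigr)^2=g_i^2+\delta_{jt}(1-2g_i),
\]
and let $v^\alpha$ be the entry that has the same indices as $y^\alpha$.

By \eqref{eq:quadratic} and Lemma~\ref{lem:indep}, each relation \eqref{eq:relations} is an identity of polynomials in $X$ over $\mathbb F$. Take its quadratic part, and substitute $(g_l,0,\dots,0)$ for the indeterminate $X_l$, keeping the coefficients fixed. This gives
\begin{equation}\label{eq:vrel}
v_{ij}=\sum_\alpha\lambda_{ij\alpha}v^\alpha .
\end{equation}
The $e^{y^\alpha}$ form a transcendence basis, so there is a derivation $\partial$ of $\mathbb F$ over $\R$ with $\partial e^{y^\alpha}=v^\alpha e^{y^\alpha}$. By \eqref{eq:relations}, a power of $E_{ij}$ is a constant times a product of integer powers of the $e^{y^\alpha}$. Taking logarithmic derivatives and using \eqref{eq:vrel}, we get $\partial E_{ij}=v_{ij}E_{ij}$ for all $i,j$.

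Put $\beta_i=\partial a_i/a_i$, so that $\partial p_{ij}=p_{ij}(\beta_i+v_{ij})$. Applying $\partial$ to $\sum_ip_{ij}=1$ and to $\sum_jp_{ij}w_j=1/n$ gives
\[
\sum_ip_{ij}\beta_i=-\sum_ip_{ij}v_{ij},\qquad
\frac{\beta_i}n+\sum_jp_{ij}w_jv_{ij}+\sum_jp_{ij}\,\partial w_j=0 .
\]
Multiply the second identity by $g_i$ and sum over $i$. Using $P^{\mathsf T}g=e_t$, $g_i/n=\sum_jp_{ij}b_j$ and the first identity, we obtain
\[
\partial w_t=\sum_{i,j}p_{ij}(b_j-g_iw_j)\,v_{ij}.
\]
For each $i$ we have $\sum_jp_{ij}(b_j-g_iw_j)=g_i/n-g_i/n=0$. So the term $g_i^2$ in $v_{ij}$ contributes nothing. Since $w_t=0$, what remains is
\[
\partial w_t=b_t\sum_ip_{it}(1-2g_i)=-b_t\ne0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

\begin{proof}
By \eqref{eq:uniform}, regularity is a first-order condition, so the set of irregular datasets is definable. The number $\#\CC$, the vector $F^\star$ and the contact points in lexicographic order are definable functions of $X$. Take an analytic cell decomposition for all of these.

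If the irregular set contained a cell of dimension $nd$, it would contain a ball $U$ as in the preceding subsection. By Lemmas~\ref{lem:hessian} and~\ref{lem:weights}, the analytic function $\prod_jw_j\det\nabla^2\Psi^\star(\xi_j)$ is nonzero at some point of $U$. At that point (R1) holds by Lemma~\ref{lem:rank}, and (R2) holds because all weights are positive. The Hessians at the maximizers $\xi_j$ are negative semidefinite and invertible, so (R3) holds too. This contradicts the choice of $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:newton}}

\begin{proof}
We follow the plan of \cite{PS}, which is to certify a region of quadratic convergence once and then run Newton's method. Write $z=(w_j,\theta_j)_{j\le m}$, and let $\Psi_z$ be the score of $\sum_jw_j\delta_{\theta_j}$. The second derivative of \eqref{eq:calF} in the direction $(\dot w,\dot\theta)$ is
\begin{equation}\label{eq:second}
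-\frac1n\sum_i\frac{\dot F_i^2}{F_i^2}
+\sum_j\Bigl(2\dot w_j\nabla\Psi_z(\theta_j)\cdot\dot\theta_j+w_j\dot\theta_j^{\mathsf T}\nabla^2\Psi_z(\theta_j)\dot\theta_j\Bigr),
\end{equation}
where $\dot F_i=\sum_j(\dot w_j+w_j(X_i-\theta_j)\cdot\dot\theta_j)k_i(\theta_j)$. At the NPMLE of a regular dataset, the gradient terms vanish and the other terms are nonpositive. If \eqref{eq:second} is zero, then $\dot\theta=0$ by (R3), and then $\dot w=0$ by (R1). So $\nabla^2\mathcal F$ is negative definite there.

\emph{Certificates.} A certificate consists of an integer $m$, a rational point $z_0$, and positive rationals $r,\rho,\kappa,H$ with $Hr<\kappa$ and $|\nabla\mathcal F(z_0)|<\kappa r/2$. We require that, whenever $|z-z_0|\le2r$ and $\theta\in\mathcal K$,
\begin{enumerate}[label=(\roman*)]
\item all $w_j$ are positive, $\kappa I\prec-\nabla^2\mathcal F(z)\prec HI$, and $\|D^3\mathcal F(z)\|<H$;
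\item $\nabla^2\Psi_z(\theta)\prec0$ if $\min_j|\theta-\theta_j|\le\rho$;
\item $\Psi_z(\theta)<1$ if $\min_j|\theta-\theta_j|\ge\rho$.
\end{enumerate}
These are strict inequalities between explicit functions on compact sets. If they hold, interval arithmetic on a fine enough subdivision verifies them. The algorithm runs through all pairs of a candidate and a subdivision until one is verified.

A regular dataset has a certificate. By (R2), (R3) and the negative definiteness above, there are $\rho,\kappa,H$ for which (i)--(iii) hold for all $z$ near the NPMLE. Choose $r$ small, and then choose $z_0$ close enough to the NPMLE. So the search ends, at a cost that does not depend on $\eps$.

\emph{What a certificate proves.} By (i), $\mathcal F(z)<\mathcal F(z_0)$ when $|z-z_0|=r$. So $\mathcal F$ has a critical point $\bar z=(\bar w,\bar\theta)$ with $|\bar z-z_0|<r$. Its weights sum to one, and $\Psi_{\bar z}(\bar\theta_j)=1$ and $\nabla\Psi_{\bar z}(\bar\theta_j)=0$. In particular $\bar\theta_j\in\mathcal K$. By (ii) and (iii), $\Psi_{\bar z}\le1$ on $\mathcal K$, with equality only at the $\bar\theta_j$. Hence $\bar z$ is an NPMLE and $\CC=\{\bar\theta_1,\dots,\bar\theta_m\}$. Taking $\dot\theta=0$ in \eqref{eq:second} and using (i) shows that the $k(\bar\theta_j)$ are linearly independent. So the NPMLE is unique and has exactly $m$ atoms.

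\emph{Newton's method.} Run Newton's method for $\nabla\mathcal F=0$ from $z_0$. By (i), the errors $e_l=|z_l-\bar z|$ satisfy $e_{l+1}\le He_l^2/(2\kappa)$. So the iterates stay in the ball of radius $2r$ about $z_0$, and $e_l\le2r\,2^{-2^l}$. Normalizing the weights does not decrease $\mathcal F$, because $\log u\le u-1$. The normalized iterate therefore has likelihood gap at most $He_l^2/2$. Its atoms and weights have error $O(\sqrt m\,e_l)$ once this quantity is small. Thus $\log_2\log_2(4/\eps)+O_X(1)$ steps suffice, and their number can be read off from the certificate.

By \eqref{eq:second}, the gradient and a product of the Hessian with a vector each cost $O(nmd)$ operations. In exact arithmetic, the conjugate gradient method solves the definite Newton system with at most $m(d+1)$ such products. So one Newton step costs $O(nm^2d^2)$ operations, which gives the stated bound.
\end{proof}

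\end{document}
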